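\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mydef}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{remark}[lemma]{Remark}

\title{\sffamily\bfseries Minimal ramification for nilpotent groups\\ over large number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

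\begin{document}
\maketitle

\begin{abstract}
We solve the minimal ramification problem for infinite families of $G$-extensions, for every finite nilpotent group $G$ and every number field that is sufficiently large in terms of $G$. The answer is the one predicted by Boston and Markin. Over $\Q$ we prove their conjecture up to one prime for all groups of nilpotency class $3$.
\end{abstract}

\section{Introduction}
\subsection{The minimal ramification problem}
How few primes can ramify in an extension with a given Galois group? Write $d(G)$ for the minimal number of generators of a finite group $G$. Over $\Q$ the Kronecker--Weber theorem gives the lower bound $d(G^\ab)$, and no other obstruction is expected.

\begin{conjecture}[Boston--Markin \cite{BM}]
\label{cBM}
Every non-trivial finite group $G$ is the Galois group of an extension of $\Q$ that is ramified at exactly $\max(1, d(G^\ab))$ places.
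\end{conjecture}

Nilpotent groups are the basic test case. They satisfy $d(G^\ab) = d(G)$, and they are Galois groups over $\Q$ by the work of Scholz, Reichardt and Shafarevich. These constructions climb a central series and keep adding ramified primes in order to correct the Frobenius elements at the earlier ones. With only $d(G)$ primes there is no room for corrections. One then has to control the Frobenius element at a prime in a field that itself depends on this prime. As with the spin of a prime ideal \cite{FIMR}, the Chebotarev density theorem does not do this, and Conjecture \ref{cBM} is open for $p$-groups.

\subsection{Ramification over number fields}
Over a general number field a single extension says little, because every finite group is the Galois group of an unramified extension of some number field. We exclude such accidents by asking for infinitely many extensions.

\begin{mydef}
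Let $G$ be a non-trivial finite group and let $k$ be a number field. We write $m(G, k)$ for the least $m \leq \infty$ such that $k$ has an infinite linearly disjoint sequence of $G$-extensions, each ramified at no more than $m$ places.
\end{mydef}

The lower bound in Conjecture \ref{cBM} then holds over every number field:
\begin{align}
\label{eLower}
m(G, k) \geq \max(1, d(G^\ab)).
\end{align}
Indeed, by Hermite's theorem $k$ has only finitely many non-trivial extensions of degree at most $|G|$ that are unramified at all finite primes not dividing $|G|$. Some member of an infinite linearly disjoint sequence contains none of them. Its Galois group is therefore generated by the inertia groups at the finite primes not dividing $|G|$, and these groups are cyclic.

If $G$ is nilpotent, then equality in (\ref{eLower}) for $k = \Q$ would give Conjecture \ref{cBM} for all powers of $G$ at once. This is the form of the problem put forward by Bary-Soroker--Schlank \cite{BS}.

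\subsection{Results}
Our main theorem states that (\ref{eLower}) is an equality for all nilpotent groups once $k$ is large. There is no condition on the order or on the nilpotency class.

\begin{theorem}
\label{tMain}
Let $G$ be a non-trivial finite nilpotent group. There is a number field $k_0$ such that $m(G, k) = d(G)$ for every number field $k \supseteq k_0$.
\end{theorem}

We deduce this from a statement about arbitrary finite groups.

\begin{theorem}
\label{tInertia}
Let $G$ be a finite group generated by non-trivial elements $g_1, \dots, g_d$, where $d \geq 1$. There is a number field $k_0$ with the following property. For every number field $k \supseteq k_0$ and every finite set $T$ of places of $k$, there is a $G$-extension $L/k$ such that
\begin{itemize}
\item all places in $T$ split completely in $L$;
\item exactly $d$ places $\fp_1, \dots, \fp_d$ of $k$ ramify in $L$, and they are finite and do not divide $|G|$;
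\item the inertia groups above $\fp_j$ are the conjugates of $\langle g_j \rangle$.
\end{itemize}
\end{theorem}

Thus $m(G, k) \leq d(G)$ for every non-trivial finite group $G$ and all large $k$. For instance, $m(G, k) \in \{1, 2\}$ for such $k$ if $G$ is simple.

The field $k_0$ depends on $G$, and we do not prove Conjecture \ref{cBM} itself. Over $\Q$, a different argument comes within one prime of it in the first open nilpotency class.

\begin{theorem}
\label{tQ}
Every finite nilpotent group $G$ of class at most $3$ is the Galois group of a totally real, tamely ramified extension of $\Q$ in which at most $d(G) + 1$ primes ramify.
\end{theorem}

We now describe the proof of Theorem \ref{tInertia}. Take a $G$-cover of the line branched at $d$ integers and at $\infty$, and specialize it at a point whose denominator is a fixed perfect power. The branch point $\infty$ then causes no ramification, and we can force all primes of bad reduction to split. What remains is to find $d$ prime elements with prescribed differences, which is an instance of the prime tuples conjecture. The Maynard--Tao sieve only produces $d$ primes among $K$ shifts, for some large $K$, without saying which. We therefore prepare one cover for each of the $\binom{K}{d}$ possible outcomes, and let $k_0$ be a field over which all of them are defined. As $k_0$ grows with $K$, the argument closes only if $K$ is independent of the number field. We prove this in Theorem \ref{tPrimes}.

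\subsection{Comparison with previous results}
The main earlier results for nilpotent groups are the following.
\begin{itemize}
\item Kisilevsky--Sonn \cite{KS} and Kisilevsky--Neftin--Sonn \cite{KNS} solved the problem over $\Q$ for semiabelian nilpotent groups. These include all groups of class $2$, but not all groups of class $3$.
\item Plans \cite{Plans} realized $p$-groups of odd order and class $c \geq 2$ over $\Q$ with at most $\sum_{i < c} d(\gamma_i G/\gamma_{i + 1} G)$ ramified primes, where $\gamma_i G$ is the lower central series. In class $3$ this can be as large as $d(G)(d(G) + 1)/2$.
\item Geyer--Jarden \cite{GJ} and Markin--Ullom \cite{MU} gave upper bounds over number fields without the relevant roots of unity.
\end{itemize}
The odd order case of Conjecture \ref{cBM} for nilpotent groups was claimed in \cite{CV}, but the proof has a gap, see \cite{Plans}.

The work closest to Theorem \ref{tInertia} is that of Bary-Soroker--Schlank \cite{BS}, from whom we take the strategy of specializing a cover at prime values of linear forms. They use the Green--Tao--Ziegler theorem, which Kai \cite{Kai} has extended to number fields, and spend one prime on each rational branch point. A $G$-cover has at least $d(G) + 1$ branch points, so this does not reach $d(G)$. An additive relation between two primes and a perfect power was used by Dominguez--Miller--Wong \cite{DMW} to construct cyclic $2$-class groups.

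The Maynard--Tao sieve \cite{Maynard, Polymath} was carried over to number fields by Castillo--Hall--Lemke Oliver--Pollack--Thompson \cite{CHLPT}. Their $K$ depends on the number of complex places, through the level of distribution obtained by Hinz \cite{Hinz}. We remove this dependence by running the classical proof of the Bombieri--Vinogradov theorem with smooth weights.

The appeal to Ramsey's theorem in the proof of Theorem \ref{tQ} is related to the pigeonhole argument of Khare--Larsen--Ramakrishna \cite{KLR}. As in Koymans--Pagano \cite{KP}, we describe extensions of class $2$ by cochains that vanish on chosen inertia groups.

\subsection{Overview of the paper}
In Section \ref{sConstruction} we deduce Theorems \ref{tMain} and \ref{tInertia} from Theorem \ref{tPrimes}. Section \ref{sBV} shows that smoothly weighted prime elements have level of distribution $1/2$, and Section \ref{sSieve} uses this to prove Theorem \ref{tPrimes}. Section \ref{sQ}, which is independent of the others, contains the proof of Theorem \ref{tQ}.

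\section{The construction}
\label{sConstruction}
For a number field $k$ we write $\OO$ for its ring of integers and $\Nm$ for the absolute norm. We write $\|x\|$ for the largest absolute value of $x$ under the embeddings of $k$. A \emph{prime element} is a generator of a non-zero prime ideal of $\OO$.

\begin{theorem}
\label{tPrimes}
For every $d \geq 1$ there is an integer $K \geq d$ with the following property. Let $k$ be any totally imaginary number field, of degree $n$, let $M$ be a positive multiple of $K!$, let $e \geq 1$ be an integer and let $\varepsilon > 0$. For all sufficiently large $N$, there are at least $N^{n - \varepsilon}$ elements $\alpha \in \OO$ with $\|\alpha\| \leq N$ and $\alpha \equiv 1 \bmod M$ such that at least $d$ of
\[
\alpha + M^e, \quad \alpha + 2M^e, \quad \dots, \quad \alpha + KM^e
\]
are prime elements.
\end{theorem}

We need two standard facts about specialization. Let $E/k(t)$ be a regular Galois extension with group $G$. If $t_0 \in k$ is not a branch point, then the residue field $E_{t_0}$ at a point above $t_0$ is Galois over $k$, and its Galois group is a subgroup of $G$, well defined up to conjugacy. The first fact is a special case of a theorem of Beckmann \cite{Beckmann}, see also \cite[Section 2.2]{Legrand}.

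\begin{proposition}
\label{pBeckmann}
Suppose that $E/k(t)$ is unramified outside $\infty$ and distinct points $a_1, \dots, a_d \in k$, and let $\langle g_j \rangle$ be an inertia group above $a_j$. There is a finite set $\Sigma$ of primes of $k$ such that the following holds for all $\fp \notin \Sigma$ and all $t_0 \in k - \{a_1, \dots, a_d\}$ with $v_\fp(t_0) \geq 0$. If $v_\fp(t_0 - a_j) = 0$ for all $j$, then $\fp$ is unramified in $E_{t_0}$. If $v_\fp(t_0 - a_j) = 1$, then the inertia groups above $\fp$ are conjugate in $G$ to $\langle g_j \rangle$.
\end{proposition}

The second fact is Cohen's form of Hilbert's irreducibility theorem \cite[Theorem 3.4.4]{Serre}: if $P \in k[t, Y]$ is irreducible over $k(t)$ and $n = [k : \Q]$, then
\begin{align}
\label{eHilbert}
|\{\alpha \in \OO : \|\alpha\| \leq N, \ P(\alpha, Y) \text{ is reducible over } k\}| \ll_{k, P} N^{n/2} \log N.
\end{align}

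\begin{proof}[Proof of Theorem \ref{tInertia}]
Put $e := |G|$ and let $K$ be given by Theorem \ref{tPrimes}.

\emph{Step 1: the field $k_0$.} Let $I = \{i_1 < \dots < i_d\}$ be a subset of $\{1, \dots, K\}$. By the Riemann existence theorem there is a $G$-extension of $\overline{\Q}(t)$, unramified outside $-i_1, \dots, -i_d, \infty$, in which $\langle g_j \rangle$ is an inertia group above $-i_j$. Its ramification index at $\infty$ divides $e$, so we may embed it in $\overline{\Q}((u))$, where $t = u^{-e}$. Choose a primitive element $y_I$ that is integral over $\overline{\Q}[t]$. Let $y_{I, g} \in \overline{\Q}((u))$, for $g \in G$, be its conjugates, and let
\[
P_I(t, Y) := \prod_{g \in G} (Y - y_{I, g})
\]
be its minimal polynomial. By Eisenstein's theorem on algebraic power series, the coefficients of $y_{I, g}$ lie in a number field, and $y_{I, g}$ converges on a punctured disc around $0$ at every finite place.

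There are finitely many pairs $(I, g)$. Hence there is a totally imaginary number field $k_0$ such that every $y_{I, g}$ lies in $k_0((u))$ and in $k_0(t, y_I)$. From now on fix $k \supseteq k_0$ and $T$. Then $P_I \in k[t, Y]$, and $E_I := k(t, y_I)$ is a regular $G$-extension of $k(t)$.

\emph{Step 2: the modulus $M$.} Let $M_0$ be a positive multiple of $e \cdot K!$ that is divisible by all finite primes in $T$, and by all primes in the exceptional sets that Proposition \ref{pBeckmann} attaches to the extensions $E_I$. Let $M$ be a power of $M_0$ so large that, for every prime $\fp \mid M_0$ of $k$,
\begin{itemize}
\item every element of $1 + M\OO_\fp$ is an $e$-th power in $k_\fp$;
\item for every $I$ and every $u_0 \in k_\fp$ with $0 < |u_0|_\fp \leq |M|_\fp$, the series $y_{I, g}$ converge at $u_0$ to $|G|$ distinct values.
\end{itemize}
The second condition can be met because a non-zero convergent Laurent series has no zeros in a small punctured disc.

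\emph{Step 3: specialization.} Apply (\ref{eHilbert}) to the polynomials $P_I(t/M^e, Y)$ and compare with Theorem \ref{tPrimes}. We find $\alpha \equiv 1 \bmod M$ and a set $I = \{i_1 < \dots < i_d\}$ such that the ideals $\fp_j := (\alpha + i_j M^e)$ are prime and $P_I(t_0, Y)$ is irreducible over $k$, where $t_0 := \alpha/M^e$. The splitting field $L$ of $P_I(t_0, Y)$ is the specialization of $E_I$ at $t_0$, and $\Gal(L/k) = G$.

Let $\fp \mid M$. Write $\alpha = \beta^e$ with $\beta \in \OO_\fp^\times$, and put $u_0 := M/\beta$, so that $t_0 = u_0^{-e}$. The values $y_{I, g}(u_0)$ are $|G|$ distinct roots of $P_I(t_0, Y)$ in $k_\fp$. Hence $\fp$ splits completely in $L$. So do the infinite places, which are complex. This covers all places in $T$.

Let $\fp \nmid M$. Then $v_\fp(t_0) \geq 0$, and $v_\fp(t_0 + i_j)$ equals $1$ if $\fp = \fp_j$ and $0$ otherwise. The $\fp_j$ do not divide $M$, since $\alpha \equiv 1 \bmod M$. They are distinct, since every prime factor of $(i_j - i_l)M^e$ with $j \neq l$ divides $M$. Proposition \ref{pBeckmann} now gives the remaining assertions.
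\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Apply Theorem \ref{tInertia} repeatedly with $d = d(G)$, each time taking for $T$ the set of primes that ramify in the earlier fields. The intersection of the new field $L$ with the compositum of the earlier ones is unramified over $k$. It equals $k$, because the inertia groups generate $\Gal(L/k)$. So the sequence is linearly disjoint and $m(G, k) \leq d(G)$. The opposite inequality is (\ref{eLower}).
\end{proof}

\section{Prime elements in arithmetic progressions}
\label{sBV}
In this section and the next, $k$ is totally imaginary of degree $n$, and $\rho$ is the residue of $\zeta_k(s)$ at $s = 1$. We write $\varphi$, $\mu$ and $\Lambda$ for the usual functions on ideals. Give $k_\R := k \otimes \R$ the Haar measure for which $\OO$ has covolume $1$. Fix a smooth function $w \geq 0$ with integral $1$ and compact support in $\{x \in k_\R^\times : \|x\| < 1\}$. Implied constants may depend on $k$ and $w$.

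Let $N$ be large and put $X := N^n$. If $w(\alpha/N) \neq 0$, then $\Nm\alpha \asymp X$, and each ideal has $O(1)$ generators $\alpha$ with this property. Put $\vartheta(\alpha) := \log \Nm\alpha$ for prime elements $\alpha$ and $\vartheta(\alpha) := 0$ otherwise, and define
\[
\mathcal{E}(\fq) := \max_{a \in (\OO/\fq)^\times} \Big| \sum_{\alpha \equiv a \bmod \fq} \vartheta(\alpha) w(\alpha/N) - \frac{X}{\rho \, \varphi(\fq)} \Big|.
\]
Mitsui's prime number theorem \cite{Mitsui} counts the prime elements in a residue class whose conjugates lie in given circular sectors. By partial summation it gives, for all $A, B > 0$,
\begin{align}
\label{eMitsui}
\mathcal{E}(\fq) \ll_{A, B} X (\log X)^{-A} \quad \text{whenever } \Nm\fq \leq (\log X)^B.
\end{align}

\begin{proposition}
\label{pBV}
For all $\theta < 1/2$ and $A > 0$ we have $\sum_{\Nm\fq \leq X^\theta} \mathcal{E}(\fq) \ll_{\theta, A} X (\log X)^{-A}$.
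\end{proposition}

The exponent is independent of $k$ because ideal lattices are well spaced: a non-zero element $\xi$ of a fractional ideal $\fa$ satisfies $\|\xi\| \geq (\Nm\fa)^{1/n}$. Surrounding the non-zero points of $Z\fa$ by disjoint balls and comparing with an integral, we obtain
\begin{align}
\label{eLattice}
\sum_{\xi \in \fa - \{0\}} (1 + Z\|\xi\|)^{-n - 1} \ll \frac{1}{Z^n \Nm\fa}
\end{align}
uniformly in $\fa$ and $Z > 0$. Poisson summation therefore gives, uniformly in $a$ and $\fq$,
\begin{align}
\label{eIntegers}
\sum_{\alpha \equiv a \bmod \fq} w(\alpha/N) = \frac{X}{\Nm\fq} + O(1).
\end{align}

Let $\fc$ be a fixed fractional ideal and let $\chi$ be a primitive character of $(\OO/\ff)^\times$ with $\ff \neq \OO$, extended by zero. Choose $c \in k^\times$ with $v_\fp(c) = v_\fp(\fc)$ for all $\fp \mid \ff$, and put $\chi_\fc(\beta) := \chi(\beta/c)$ for $\beta \in \fc$. Another choice of $c$ multiplies $\chi_\fc$ by a constant of absolute value $1$. A star on a sum restricts it to primitive characters.

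\begin{lemma}
\label{lCharacters}
\begin{enumerate}
\item[(a)] Let $W$ be a smooth function on $k_\R$. For all $Z > 0$ we have
\[
\sum_{\beta \in \fc} \chi_\fc(\beta) W(\beta/Z) \ll_{\fc, W} (\Nm\ff)^{1/2}.
\]
The constant is uniform when the support of $W$ and its derivatives of order at most $n + 1$ are bounded.
\item[(b)] Let $Y, Q \geq 1$, and let $a_\beta$ be complex numbers indexed by the $\beta \in \fc$ with $\|\beta\|^n \ll Y$. Then
\[
\sum_{1 < \Nm\ff \leq Q} \frac{\Nm\ff}{\varphi(\ff)} \sideset{}{^\ast}\sum_{\chi \bmod \ff} \Big| \sum_\beta a_\beta \chi_\fc(\beta) \Big|^2 \ll_\fc (Y + Q^2) \sum_\beta |a_\beta|^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\psi(x) := \exp(2\pi i \, \mathrm{Tr}\, x)$ and let $\fc^\ast$ be the dual of $\fc$ under the trace form. Let $\Xi_\ff$ be the set of the $\varphi(\ff)$ generators of the $\OO$-module $\ff^{-1}\fc^\ast/\fc^\ast$. The evaluation of Gauss sums of primitive characters gives
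\[
\chi_\fc(\beta) = (\Nm\ff)^{-1/2} \sum_{\xi \in \Xi_\ff} \epsilon_\chi(\xi) \psi(\xi\beta),
\]
where $|\epsilon_\chi(\xi)| = 1$ and $\epsilon_\chi(a\xi) = \overline{\chi}(a)\epsilon_\chi(\xi)$ for $a \in (\OO/\ff)^\times$. Since $0 \notin \Xi_\ff$, Poisson summation bounds the sum in (a) by
\[
\ll (\Nm\ff)^{-1/2} Z^n \sum_{\xi \in \ff^{-1}\fc^\ast - \{0\}} |\widehat{W}(Z\xi)|,
\]
and (a) follows from (\ref{eLattice}).

For fixed $\ff$ the vectors $\epsilon_\chi$ are orthogonal. By Bessel's inequality, the left hand side in (b) is at most
\[
\sum_{1 < \Nm\ff \leq Q} \sum_{\xi \in \Xi_\ff} \Big| \sum_\beta a_\beta \psi(\xi\beta) \Big|^2.
\]
The sets $\Xi_\ff$ are disjoint subsets of the torus $k_\R/\fc^\ast$. Representatives of distinct points of $\Xi_\ff$ and $\Xi_{\ff'}$ differ by a non-zero element of $(\ff\ff')^{-1}\fc^\ast$, so the points that occur are $\delta$-separated with $\delta \gg_\fc Q^{-2/n}$. For $\delta$-separated points, the $n$-dimensional large sieve inequality \cite{Huxley} bounds the last display by $\ll_\fc (Y^{1/n} + \delta^{-1})^n \sum_\beta |a_\beta|^2$. This proves (b).
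\end{proof}

\begin{proof}[Proof of Proposition \ref{pBV}]
For a character $\chi$ modulo $\fq$ with $\Nm\fq \leq X^\theta$, put
\[
\Psi(\chi) := \sum_\alpha \chi(\alpha) \vartheta(\alpha) w(\alpha/N) - \mathbf{1}_{\chi \text{ principal}} \cdot X/\rho.
\]
The prime elements in this sum are too large to divide $\fq$, so $\Psi(\chi)$ depends only on the primitive character inducing $\chi$. By orthogonality of characters,
\[
\sum_{\Nm\fq \leq X^\theta} \mathcal{E}(\fq) \ll \log X \sum_{\Nm\ff \leq X^\theta} \frac{1}{\varphi(\ff)} \sideset{}{^\ast}\sum_{\chi \bmod \ff} |\Psi(\chi)|.
\]
The terms with $\Nm\ff \leq (\log X)^{A + 4}$ are acceptable by (\ref{eMitsui}). It is therefore enough to prove that
\begin{align}
\label{eDyadic}
\sum_{Q < \Nm\ff \leq 2Q} \frac{1}{\varphi(\ff)} \sideset{}{^\ast}\sum_{\chi \bmod \ff} |\Psi(\chi)| \ll \Big(\frac{X}{Q} + X^{19/20} + QX^{1/2}\Big) (\log X)^2
\end{align}
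for $1 \leq Q \leq X^\theta$. Replacing $\vartheta(\alpha)$ by $\Lambda((\alpha))$ changes $\Psi(\chi)$ by $O(X^{1/2} \log X)$, which is admissible. On ideals of norm larger than $U := X^{1/10}$ we have Vaughan's identity
\[
\Lambda = \mu_{\leq U} \ast \log\Nm - \mu_{\leq U} \ast \Lambda_{\leq U} \ast 1 + \mu_{> U} \ast \Lambda_{> U} \ast 1,
\]
where the subscripts restrict the norm. It reduces us to three sums of the shape
\begin{align}
\label{eBilinear}
\sum_\fa a(\fa) \sum_{\alpha \in \fa - \{0\}} b(\alpha\fa^{-1}) \chi(\alpha) w(\alpha/N).
\end{align}

Split $\fa$ into ideal classes, and fix $\fc$ in the inverse class. By Dirichlet's unit theorem, $\fa\fc$ has a generator $\beta \in \fc$ all of whose conjugates have absolute value $\asymp (\Nm\fa)^{1/n}$. Fix one such $\beta$ for each $\fa$. Then $\alpha = \beta\gamma$, where $\gamma$ runs over $\fc^{-1} - \{0\}$, and $\alpha\fa^{-1} = \gamma\fc$. Using $c$ for $\fc$ and $c^{-1}$ for $\fc^{-1}$, we have $\chi(\alpha) = \chi_\fc(\beta) \chi_{\fc^{-1}}(\gamma)$.

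In the first two sums $\Nm\fa \leq X^{1/5}$, and either $a \ll 1$ and $b = \log\Nm$, or $a \ll \log X$ and $b = 1$. Apply Lemma \ref{lCharacters}(a) to the sum over $\gamma$, with $Z = N(\Nm\fa)^{-1/n}$. The weights form a bounded family by the choice of $\beta$, and the logarithm of the norm is smooth on their supports. So (\ref{eBilinear}) is $\ll X^{1/5} Q^{1/2} \log X$. Its contribution to (\ref{eDyadic}) is $\ll X^{1/5} Q^{3/2} \log X \leq X^{19/20} \log X$.

In the third sum $|a| \leq 1$ and $0 \leq b(\fb) \leq \log\Nm\fb$, and both coefficients vanish on ideals of norm at most $U$. Split it into $O(\log X)$ ranges $Y < \Nm\fa \leq 2Y$ with $X^{1/10} \leq Y \ll X^{9/10}$. In each range $\|\beta\|^n \ll Y$, and we may restrict to $\|\gamma\|^n \ll X/Y$. Fourier inversion on the group $k_\R^\times$ gives
\[
w(\beta\gamma/N) = \int \widetilde{w}(\eta) \, \eta(\beta) \eta(\gamma) \eta(N)^{-1} \, d\eta,
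\]
where $\eta$ runs over the unitary characters and $\widetilde{w}$ is integrable. This separates $\beta$ from $\gamma$. By the Cauchy--Schwarz inequality and Lemma \ref{lCharacters}(b), the contribution of one range to (\ref{eDyadic}) is
\begin{align*}
&\ll Q^{-1} (Y + Q^2)^{1/2} (X/Y + Q^2)^{1/2} X^{1/2} \log X \\
&\ll \Big(\frac{X}{Q} + (XY)^{1/2} + \frac{X}{Y^{1/2}} + QX^{1/2}\Big) \log X.
\end{align*}
The two middle terms are $\ll X^{19/20}$, and (\ref{eDyadic}) follows.
\end{proof}

\section{Finding many primes}
\label{sSieve}
We now prove Theorem \ref{tPrimes}, using the Maynard--Tao sieve in the form given in \cite{Polymath}. We include the computation in order to check that all invariants of $k$ cancel.

For a real square integrable function $f$ supported on the simplex $\{t \in [0, \infty)^K : \sum_i t_i \leq 1\}$, put
\[
I(f) := \int f(t)^2 \, dt, \qquad J_j(f) := \int \Big(\int f(t) \, dt_j\Big)^2 \prod_{i \neq j} dt_i.
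\]
Maynard \cite[Proposition 4.3]{Maynard} proved that the supremum of $\sum_j J_j(f)/I(f)$ tends to infinity with $K$. We fix $K > d$ and $f$, depending only on $d$, with
\begin{align}
\label{eMaynard}
\sum_{j = 1}^K J_j(f) > 10 \, d \, I(f) > 0.
\end{align}
As $I$ and $J_j$ are continuous on $L^2$ of the simplex, we may take $f$ smooth with compact support in its interior. Put $F(t) := \int_{t_1}^\infty \cdots \int_{t_K}^\infty f$. This function is smooth, and it vanishes at the points of $[0, \infty)^K$ outside the simplex.

Now let $k$, $M$ and $e$ be as in Theorem \ref{tPrimes}, and allow implied constants to depend on them. Put $h_i := iM^e$ and $R := X^{1/10}$. If $\fp \nmid M$, then $\Nm\fp > K$ and the $h_i$ are distinct modulo $\fp$. For a function $H$ on $[0, \infty)^m$ and a tuple of ideals $\fd = (\fd_1, \dots, \fd_m)$, put
\[
\lambda_H(\fd) := \mu(\fd_1) \cdots \mu(\fd_m) \, H\Big(\frac{\log\Nm\fd_1}{\log R}, \dots, \frac{\log\Nm\fd_m}{\log R}\Big).
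\]

\begin{lemma}
\label{lMainTerm}
Let $H$ be the restriction to $[0, \infty)^m$ of a real smooth function with compact support on $\R^m$, and let $\Phi$ be either $\Nm$ or $\varphi$. Let $\sum'$ run over the tuples $\fd, \fd'$ for which the ideals $(M), \fd_1\fd_1', \dots, \fd_m\fd_m'$ are pairwise coprime. Then
\[
\sideset{}{'}\sum_{\fd, \fd'} \frac{\lambda_H(\fd) \lambda_H(\fd')}{\prod_i \Phi(\fd_i \cap \fd_i')} = \frac{\mathfrak{S}(m, \Phi)}{(\rho \log R)^m} \Big(\int_{[0, \infty)^m} (\partial_1 \cdots \partial_m H)^2 \, dt + o(1)\Big),
\]
where
\[
\mathfrak{S}(m, \Phi) := \prod_{\fp \mid M} \Big(1 - \frac{1}{\Nm\fp}\Big)^{-m} \prod_{\fp \nmid M} \Big(1 - \frac{m}{\Phi(\fp)}\Big) \Big(1 - \frac{1}{\Nm\fp}\Big)^{-m}.
\]
\end{lemma}

\begin{proof}
Fourier inversion gives a Schwartz function $g$ with $H(t) = \int g(\xi) \exp(-\sum_l z_l t_l) \, d\xi$, where $z_l := 1 + i\xi_l$. Put $s_l := z_l/\log R$, and use primed letters for a second set of variables. The sum equals $\iint g(\xi) g(\xi') D(s, s') \, d\xi \, d\xi'$ with
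\[
D(s, s') := \prod_{\fp \nmid M} \Big(1 - \frac{1}{\Phi(\fp)} \sum_{l = 1}^m \big(\Nm\fp^{-s_l} + \Nm\fp^{-s_l'} - \Nm\fp^{-s_l - s_l'}\big)\Big).
\]
We have $D(s, s') \ll (\log R)^{3m}$. As $g$ decays rapidly, we may restrict to $|\xi|, |\xi'| \leq (\log R)^{1/2}$. Write
\[
D(s, s') = D_0(s, s') \prod_{l = 1}^m \frac{\zeta_k(1 + s_l + s_l')}{\zeta_k(1 + s_l) \zeta_k(1 + s_l')}.
\]
The Euler factors of $D_0$ are $1 + O(\Nm\fp^{-2})$ when all real parts are non-negative. So $D_0$ is continuous there, and $D_0(0, 0) = \mathfrak{S}(m, \Phi)$. Hence, uniformly in our range,
\[
D(s, s') = (1 + o(1)) \frac{\mathfrak{S}(m, \Phi)}{(\rho \log R)^m} \prod_{l = 1}^m \frac{z_l z_l'}{z_l + z_l'}.
\]
We extend the range of integration again. Finally, differentiating the formula for $H$, squaring and integrating over $[0, \infty)^m$ shows that $\iint g(\xi) g(\xi') \prod_l \frac{z_l z_l'}{z_l + z_l'} \, d\xi \, d\xi'$ is the integral in the statement.
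\end{proof}

\begin{proof}[Proof of Theorem \ref{tPrimes}]
Define
\[
\nu(\alpha) := \Big(\sum_{\fd_i \mid \alpha + h_i \text{ for all } i} \lambda_F(\fd)\Big)^2,
\]
and, for $1 \leq j \leq K$,
\[
S_0 := \sum_{\alpha \equiv 1 \bmod M} w(\alpha/N) \nu(\alpha), \qquad S_j := \sum_{\alpha \equiv 1 \bmod M} w(\alpha/N) \nu(\alpha) \vartheta(\alpha + h_j).
\]
The divisor bound gives $\nu(\alpha) \leq X^{o(1)}$ in these sums. When we expand the square, only the tuples allowed in Lemma \ref{lMainTerm} occur. Each of them confines $\alpha$ to one residue class modulo $M\fq$, where $\fq := \prod_i (\fd_i \cap \fd_i')$ is squarefree of norm at most $R^2$. A given $\fq$ arises in at most $(3K)^{\omega(\fq)}$ ways, where $\omega$ counts prime factors. So (\ref{eIntegers}) and Lemma \ref{lMainTerm} give
\begin{align}
\label{eS0}
S_0 = (I(f) + o(1)) \frac{\mathfrak{S}(K, \Nm)}{\Nm(M\OO)} \cdot \frac{X}{(\rho \log R)^K}.
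\end{align}

In $S_j$ we replace $w(\alpha/N)$ by $w((\alpha + h_j)/N)$, at a cost of $X^{1 + o(1)}/N$. If $\alpha + h_j$ is prime, then only $\fd_j = \fd_j' = \OO$ contributes. The other conditions put $\alpha + h_j$ in an invertible residue class modulo $M\fq$. We replace the sum over this class by $X/(\rho \varphi(M\fq))$. The total error is
\[
\ll \sum_{\Nm\fq \leq R^2} \mu^2(\fq) (3K)^{\omega(\fq)} \mathcal{E}(M\fq) \ll_A X (\log X)^{-A}
\]
for every $A$. Here we used the Cauchy--Schwarz inequality, Proposition \ref{pBV}, and the bound $\mathcal{E}(M\fq) \ll X \log X/\varphi(\fq)$ that follows from (\ref{eIntegers}). Lemma \ref{lMainTerm}, applied to the restriction of $F$ to $t_j = 0$, now gives
\begin{align}
\label{eSj}
S_j = (J_j(f) + o(1)) \frac{\mathfrak{S}(K - 1, \varphi)}{\varphi(M\OO)} \cdot \frac{X}{\rho \, (\rho \log R)^{K - 1}}.
\end{align}

The identity $1 - \frac{K - 1}{\Nm\fp - 1} = (1 - \frac{K}{\Nm\fp})(1 - \frac{1}{\Nm\fp})^{-1}$ shows that
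\[
\frac{\mathfrak{S}(K - 1, \varphi)}{\varphi(M\OO)} = \frac{\mathfrak{S}(K, \Nm)}{\Nm(M\OO)} > 0.
\]
Comparing (\ref{eS0}) and (\ref{eSj}), we get $S_j/S_0 = (J_j(f)/I(f) + o(1)) \log R$, whose main term does not involve $k$. By (\ref{eMaynard}) we have $\sum_{j \geq 1} S_j \geq d S_0 \log X$ for large $N$, and so
\[
\sum_{\alpha \equiv 1 \bmod M} w(\alpha/N) \nu(\alpha) \Big(\sum_{j = 1}^K \frac{\vartheta(\alpha + h_j)}{\log X} - (d - 1)\Big) \geq S_0 \gg \frac{X}{(\log X)^K}.
\]
Here $\|\alpha\| \leq N$ and $\vartheta(\alpha + h_j) \leq \log X$, by the choice of the support of $w$. A term can therefore be positive only if at least $d$ of the $\alpha + h_j$ are prime. Every term is at most $X^{o(1)}$, so at least $X^{1 - o(1)}$ terms are positive.
\end{proof}

\section{Groups of class three over the rationals}
\label{sQ}
In this section $n$ is a positive multiple of $4$. A \emph{marked prime} is a prime $q \equiv 1 \bmod 2n$ together with a decomposition group $D_q \subseteq G_\Q$ and a surjective character $\chi_q: G_\Q \rightarrow \Z/n\Z$ ramified only at $q$. We write $I_q$ for the inertia subgroup of $D_q$.

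\begin{mydef}
A \emph{system} is a set $S$ of distinct marked primes, together with continuous maps $\kappa_{qr}: G_\Q \rightarrow \Z/n\Z$, such that for all distinct $q, r \in S$
\begin{itemize}
\item $\chi_q$ vanishes on $D_r$;
\item $\kappa_{qr}(\sigma\tau) = \kappa_{qr}(\sigma) + \kappa_{qr}(\tau) + \chi_q(\sigma) \chi_r(\tau)$ and $\kappa_{qr} + \kappa_{rq} = \chi_q \chi_r$;
\item $\kappa_{qr}$ vanishes on $I_q$ and $I_r$, and the homomorphism $(\chi_q, \chi_r, \kappa_{qr})$ to the Heisenberg group over $\Z/n\Z$ is unramified at all places other than $q$ and $r$, including $\infty$.
\end{itemize}
\end{mydef}

For every $s \in S$ the restriction of $\kappa_{qr}$ to $D_s$ is an unramified character. We write $[q, r; s]$ for its value at Frobenius, so that $[r, q; s] = -[q, r; s]$. When we add a prime $s$ to a system, the symbols $[q, s; s]$ will be the only ones that we cannot prescribe. We only need to know their parity.

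\begin{lemma}
\label{lEven}
For distinct primes $q, s$ in a system we have $[q, s; s] \in 2\Z/n\Z$.
\end{lemma}

\begin{proof}
The kernel of $\chi_s \bmod 2$ fixes the field $k := \Q(\sqrt{s})$, and $\kappa_{qs} \bmod 2$ restricts to a character $\omega$ of $G_k$. The cocycle relation shows that the conjugate of $\omega$ under $\Gal(k/\Q)$ is $\omega + \chi_q \bmod 2$. Hence $\omega$ is ramified at exactly one of the two primes above $q$, say $\fq$, and at no other place. By Artin reciprocity for the element $\sqrt{s}$, the character $\omega$ vanishes at the Frobenius of the prime $(\sqrt{s})$ if and only if $\sqrt{s}$ is a square modulo $\fq$. This is the case, since $q \equiv 1 \bmod 4$ and since $\chi_q(D_s) = 0$ makes $s$ a fourth power modulo $q$.
\end{proof}

\begin{lemma}
\label{lExtend}
Let $S$ be a finite system, and let $v(q, r) \in 2\Z/n\Z$ be given for all $q, r \in S$, equal or not. Then $S$ extends to a system $S \cup \{s\}$, with $s \notin S$, such that
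\[
[q, r; s] = 0 \ \text{ for all distinct } q, r \in S, \qquad [q, s; r] = v(q, r) \ \text{ for all } q, r \in S.
\]
\end{lemma}

\begin{proof}
Let $A$ be the free $\Z/n\Z$-module with basis $x_0$ and $(x_q)_{q \in S}$, with the Galois action
\[
\sigma x_0 = x_0 + \sum_{q \in S} \chi_q(\sigma) x_q, \qquad \sigma x_q = x_q.
\]
Put $A' := \mathrm{Hom}(A, \mu_n)$. Let $\Sigma$ consist of $S$, $\infty$ and the primes dividing $n$, and let $V \subseteq H^1(\Q, A')$ be the finite group of classes unramified outside $\Sigma$. For $r \in S$ let $f_r: D_r \rightarrow \bigoplus_q (\Z/n\Z) x_q$ be the unramified homomorphism sending Frobenius to $\sum_q v(q, r) x_q$. We view it as a cocycle with values in $A$. The local Tate pairings give a homomorphism
\[
\lambda: V \rightarrow \tfrac{1}{n}\Z/\Z, \qquad \lambda(\xi) := \sum_{r \in S} \langle f_r, \xi \rangle_r.
\]

\emph{Step 1: the prime $s$.} Let $H$ be the totally real Galois field cut out by all $\chi_q$ and $(\chi_q, \chi_r, \kappa_{qr})$, and put $E := H(\mu_{2n})$. Fix an isomorphism $\iota: \mu_n \rightarrow \frac{1}{n}\Z/\Z$. We claim that some $\sigma \in G_E$ satisfies
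\begin{align}
\label{eSigma}
\iota(\xi(\sigma)(x_0)) = -\lambda(\xi) \quad \text{for all } \xi \in V.
\end{align}
By duality for finite abelian groups, it suffices to show that $\lambda(\xi) = 0$ whenever $\xi(G_E)$ annihilates $x_0$. Now $\xi(G_E)$ is a Galois submodule of $A'$, and $x_0$ generates the Galois module $A$. So such a class $\xi$ comes from $H^1(\Gal(E/\Q), A')$. Complex conjugation is central in $\Gal(E/\Q)$ and acts on $A'$ by $-1$, whence $2\xi = 0$. Since every $f_r$ is twice a cocycle, we get $\lambda(\xi) = 0$, as claimed.

By the Chebotarev density theorem, there are a prime $s \notin \Sigma$ that splits completely in $E$ and a decomposition group $D_s$ whose Frobenius satisfies (\ref{eSigma}). Let $\chi_s$ be a character of order $n$ and conductor $s$. It is totally ramified at $s$, so pairing with it identifies the unramified subgroup of $H^1(\Q_s, \mu_n)$ with $\frac{1}{n}\Z/\Z$. After multiplying $\chi_s$ by a unit, we therefore have $\langle \chi_s x_0, \xi \rangle_s = -\lambda(\xi)$ for all $\xi \in V$.

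\emph{Step 2: the maps $\kappa_{qs}$.} By Poitou--Tate duality \cite[(8.6.10)]{NSW}, an element of
\[
\bigoplus_{p \in \Sigma} H^1(\Q_p, A) \ \oplus \ H^1(\Q_s, A)/H^1_{\mathrm{ur}}(\Q_s, A)
\]
comes from a global class unramified outside $\Sigma \cup \{s\}$ if and only if it is orthogonal to $V$. So there is a cocycle $z: G_\Q \rightarrow A$, unramified outside $\Sigma \cup \{s\}$, that is locally trivial at the places of $\Sigma - S$, cohomologous to $f_r$ on $D_r$ for $r \in S$, and equal to $\chi_s x_0$ on $I_s$. The coboundaries on $D_r$ are the multiples of $\chi_r x_r$. This is a global cocycle, which is ramified only at $r$ and vanishes on $D_{r'}$ for all other $r' \in S \cup \{s\}$. Subtracting such multiples, we arrange that $z = f_r$ on $D_r$ for all $r \in S$.

The $x_0$-coordinate of $z$ is a character that agrees with $\chi_s$ on all inertia groups, so it equals $\chi_s$. In particular $\chi_s(D_r) = 0$ for $r \in S$. Let $\kappa_{qs}$ be the $x_q$-coordinate of $z$, and put $\kappa_{sq} := \chi_q \chi_s - \kappa_{qs}$. This defines a system with $[q, s; r] = v(q, r)$. Finally $[q, r; s] = 0$, because $s$ splits completely in $H$.
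\end{proof}

\begin{proposition}
\label{pSystem}
There is an infinite system in which all distinct primes $q, r, s$ satisfy
\begin{align}
\label{eRelation}
[q, r; s] = [q, s; s] - [r, s; s].
\end{align}
\end{proposition}

\begin{proof}
We construct a system $q_1, q_2, \dots$ one prime at a time, and abbreviate $q_i$ to $i$. To choose $q_l$, apply Lemma \ref{lExtend} with $v(i, j) := [i, j; j]$ for $i < j < l$ and with $v(i, j) := 0$ for $j \leq i < l$. This is allowed by Lemma \ref{lEven}. For all $i < j < l$ we then have
\[
[i, j; l] = 0, \qquad [i, l; j] = [i, j; j], \qquad [j, l; i] = 0, \qquad [i, j; i] = 0.
\]
By Ramsey's theorem we may pass to an infinite subsequence on which $[i, j; j]$ takes a single value $a$ for all $i < j$. Both sides of (\ref{eRelation}) are antisymmetric in $q$ and $r$, so suppose that $q$ precedes $r$. According as $s$ comes last, in the middle or first, equation (\ref{eRelation}) reads $0 = a - a$, $a = a - 0$ or $0 = 0 - 0$.
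\end{proof}

\begin{proof}[Proof of Theorem \ref{tQ}]
Put $d := d(G)$. The free pronilpotent group of class $3$ on $d$ generators is torsion-free and surjects onto $G$. By compactness, this surjection factors through a finite quotient $\Gamma$ all of whose involutions map to the identity of $G$. It suffices to realize $\Gamma$ with at most $d + 1$ ramified finite primes, none of which divides $|\Gamma|$. The subfield with group $G$ is then totally real.

Let $g_1, \dots, g_d$ generate $\Gamma$, put $g_0 := (g_1 \cdots g_d)^{-1}$ and put $n := 4|\Gamma|$. Take primes $q_0, \dots, q_d$ from Proposition \ref{pSystem}, and again abbreviate $q_i$ to $i$. The subgroup $Z := \gamma_3\Gamma$ is central, and $\Gamma/Z$ has class at most $2$. With the convention $[x, y] = x^{-1}y^{-1}xy$, the cocycle relations say that
\[
\phi(\sigma) := g_d^{\chi_d(\sigma)} \cdots g_0^{\chi_0(\sigma)} \prod_{i < j} [g_i, g_j]^{\kappa_{ij}(\sigma)}
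\]
defines a homomorphism $\phi: G_\Q \rightarrow \Gamma/Z$. It is unramified outside $q_0, \dots, q_d$. It is surjective, since it maps $I_{q_i}$ onto $\langle g_i \rangle$.

Fix $s \in \{0, \dots, d\}$, and put $a_i := [i, s; s]$ for $i \neq s$ and $a_s := 0$. By (\ref{eRelation}) we have $[i, j; s] = a_i - a_j$ for all $i \neq j$. Commutators in $\Gamma/Z$ are bilinear and alternating, so
\[
\prod_{i < j} [g_i, g_j]^{[i, j; s]} = \prod_{i, j} [g_i, g_j]^{a_i} = \prod_i [g_i, g_0 g_1 \cdots g_d]^{a_i} = 1.
\]
Thus $\phi(\sigma) = g_s^{\chi_s(\sigma)}$ on $D_{q_s}$, and the same formula lifts this restriction to $\Gamma$. At all other places $\phi$ is unramified, so it has an unramified local lift.

The map $H^2(\Q, Z) \rightarrow \prod_p H^2(\Q_p, Z)$, where $p$ runs over all places, is injective. This follows from Poitou--Tate duality and the Grunwald--Wang theorem, by which a rational number that is everywhere locally an $m$-th power is an $m$-th power \cite[Chapter IX, Section 1]{NSW}. Hence $\phi$ lifts to a homomorphism $\psi: G_\Q \rightarrow \Gamma$. At each prime $p \notin \{q_0, \dots, q_d\}$, it differs from an unramified lift by a character $G_{\Q_p} \rightarrow Z$, and almost all of these characters are unramified. By class field theory over $\Q$, there is a character $G_\Q \rightarrow Z$ that agrees with each of them on inertia. Dividing $\psi$ by it gives a lift that is unramified outside $q_0, \dots, q_d, \infty$. This lift is surjective, because $\Gamma$ is nilpotent and $Z \subseteq [\Gamma, \Gamma]$. Finally, no $q_i$ divides $|\Gamma|$, since $q_i \equiv 1 \bmod n$.
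\end{proof}

\begin{remark}
For a group of class at most $2$ the homomorphism $\phi$ needs no lifting, so the relation $g_0 \cdots g_d = 1$ may be dropped. The same primes can serve all Sylow subgroups. Hence Conjecture \ref{cBM} holds for every nilpotent group $G$ of class at most $3$ whose Sylow subgroups of class $3$ can be generated by fewer than $d(G)$ elements.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BS} L. Bary-Soroker and T. M. Schlank. Sieves and the minimal ramification problem. \emph{J. Inst. Math. Jussieu} 19 (2020).
\bibitem{Beckmann} S. Beckmann. On extensions of number fields obtained by specializing branched coverings. \emph{J. Reine Angew. Math.} 419 (1991).
\bibitem{BM} N. Boston and N. Markin. The fewest primes ramified in a $G$-extension of $\Q$. \emph{Ann. Sci. Math. Qu\'ebec} 33 (2009).
\bibitem{CHLPT} A. Castillo, C. Hall, R. J. Lemke Oliver, P. Pollack and L. Thompson. Bounded gaps between primes in number fields and function fields. \emph{Proc. Amer. Math. Soc.} 143 (2015).
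\bibitem{CV} A. Cueto-Hern\'andez and G. D. Villa-Salvador. Nilpotent extensions of number fields with bounded ramification. \emph{Pacific J. Math.} 196 (2000).
\bibitem{DMW} C. Dominguez, S. J. Miller and S. Wong. Quadratic fields with cyclic $2$-class groups. \emph{J. Number Theory} 133 (2013).
\bibitem{FIMR} J. B. Friedlander, H. Iwaniec, B. Mazur and K. Rubin. The spin of prime ideals. \emph{Invent. Math.} 193 (2013).
\bibitem{GJ} W.-D. Geyer and M. Jarden. Bounded realization of $l$-groups over global fields. \emph{Nagoya Math. J.} 150 (1998).
\bibitem{Hinz} J. G. Hinz. A generalization of Bombieri's prime number theorem to algebraic number fields. \emph{Acta Arith.} 51 (1988).
\bibitem{Huxley} M. N. Huxley. The large sieve inequality for algebraic number fields. \emph{Mathematika} 15 (1968).
\bibitem{Kai} W. Kai. Linear patterns of prime elements in number fields. arXiv preprint (2023).
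\bibitem{KLR} C. Khare, M. Larsen and R. Ramakrishna. Constructing semisimple $p$-adic Galois representations with prescribed properties. \emph{Amer. J. Math.} 127 (2005).
\bibitem{KNS} H. Kisilevsky, D. Neftin and J. Sonn. On the minimal ramification problem for semiabelian groups. \emph{Algebra Number Theory} 4 (2010).
\bibitem{KS} H. Kisilevsky and J. Sonn. On the minimal ramification problem for $\ell$-groups. \emph{Compos. Math.} 146 (2010).
\bibitem{KP} P. Koymans and C. Pagano. Malle's conjecture for fair counting functions. arXiv preprint (2023).
\bibitem{Legrand} F. Legrand. Specialization results and ramification conditions. \emph{Israel J. Math.} 214 (2016).
\bibitem{MU} N. Markin and S. V. Ullom. Minimal ramification in nilpotent extensions. \emph{Pacific J. Math.} 253 (2011).
\bibitem{Maynard} J. Maynard. Small gaps between primes. \emph{Ann. of Math.} 181 (2015).
\bibitem{Mitsui} T. Mitsui. Generalized prime number theorem. \emph{Jpn. J. Math.} 26 (1956).
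\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg. \emph{Cohomology of number fields}. Second edition, Springer, 2008.
\bibitem{Plans} B. Plans. On the minimal number of ramified primes in some solvable extensions of $\Q$. \emph{Pacific J. Math.} 215 (2004).
\bibitem{Polymath} D. H. J. Polymath. Variants of the Selberg sieve, and bounded intervals containing many primes. \emph{Res. Math. Sci.} 1 (2014).
\bibitem{Serre} J.-P. Serre. \emph{Topics in Galois theory}. Second edition, A K Peters, 2008.
\end{thebibliography}

\end{document}
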